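\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Exe}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Nonexistence of fractional Brownian fields indexed by\\ sub-Riemannian manifolds and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nonabelian Carnot group indexes no fractional Brownian field: for every Carnot--Carath\'eodory distance $d$ and every $H>0$, the kernel $d^{2H}$ fails to be negative definite. More generally, the constants are the only continuous covariances that depend on $d$ alone. This solves Schoenberg's problem for these groups, the first of which is the Heisenberg group.

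The obstruction survives scaling limits. No open subset of a sub-Riemannian manifold of rank less than its dimension indexes a fractional Brownian field. On a group of polynomial growth which is not virtually abelian, every negative definite function which is a nondecreasing function of the word length is bounded.

In the opposite direction, for every $H<1$ all sufficiently small balls around a point of a Riemannian manifold index an $H$-fractional Brownian field. Together these results settle the local existence problem on Riemannian and sub-Riemannian manifolds.
\end{abstract}

\section{Introduction}

L\'evy's Brownian motions with parameter in a Euclidean space or a sphere have increments whose variance is the distance between the parameters. Following Istas \cite{Istas}, an $H$-fractional Brownian field indexed by a metric space $(E,d)$ is a centred Gaussian field whose increments have variance $d^{2H}$. It exists exactly when $d^{2H}$ is a negative definite kernel, and this happens exactly when $2H$ is at most a number $\beta_E$, the \emph{fractional index} of $E$. Metric geometers know this number as the generalised roundness \cite{LTW}.

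The index is $2$ for Euclidean spaces and $1$ for spheres and real hyperbolic spaces \cite{FH,Istas}. Venet proved that it vanishes for flat cylinders, however short \cite{Venet}, and found further obstructions on manifolds with closed geodesics \cite{Venet2}. Later work deals with projective spaces \cite{BMN}, flat tori \cite{Zhou} and products with a circle \cite{DW}. These results concern the global geometry of the index space. They leave aside the \emph{local existence problem}: does a given point of a manifold have a neighbourhood which indexes a fractional Brownian field? For Riemannian surfaces and $H\le 1/2$ the answer is positive, by integral geometry (see Morozova and Chentsov \cite{MC}, and Aurzada and Helmer \cite[Appendix A]{AH}). We know of no general answer in higher dimension, and of none at all for sub-Riemannian distances.

The local models of sub-Riemannian geometry are the Carnot groups. By a theorem of Le Donne \cite{LeDonne} they are the only locally compact geodesic spaces which are homogeneous and self-similar, so they are the natural index spaces for self-similar fields with stationary increments. The abelian ones are the finite-dimensional normed spaces. Deciding which functions of a norm are positive or negative definite is Schoenberg's problem, studied by Bretagnolle, Dacunha-Castelle and Krivine \cite{BDK}, and later by Misiewicz, Koldobsky, Lisitsky and Zastavnyi (see the account in \cite{Koldobsky}).

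For nonabelian Carnot groups the available results are invariant under bi-Lipschitz changes of the distance. The theorem of Pansu and Semmes \cite{Pansu89,Semmes} excludes $H=1$. Cheeger and Kleiner \cite{CK} for the Heisenberg group, and Eriksson-Bique, Gartland, Le Donne, Naples and Nicolussi Golo \cite{EGLNN} in general, exclude embeddings into $L^1$, but this does not exclude a Gaussian field. In fact no bi-Lipschitz invariant argument can do so. For every $H<1$ the kernel $d^{2H}$ is comparable to a negative definite one, by Assouad's theorem \cite{Assouad}, and Lee and Naor \cite{LN} found an equivalent invariant distance on the Heisenberg group which is itself negative definite. To our knowledge the fractional index of the geodesic distance had not been determined for any nonabelian Carnot group.\\

We prove that it is always zero, whatever the step of the group and the norm on its first layer. Moreover no nonconstant continuous function of the distance is positive or negative definite (Theorem \ref{Thm:Carnot}). This gives the list of all homogeneous self-similar locally compact geodesic spaces which index a fractional Brownian field (Theorem \ref{Thm:selfsimilar}).

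We then transfer the obstruction to spaces which look like a Carnot group at small or at large scales (Theorem \ref{Thm:transfer}). At small scales we find that every open subset of a sub-Riemannian manifold which is not Riemannian has index zero (Theorem \ref{Thm:subRiemannian}). At large scales we find the same for every Cayley graph of a group of polynomial growth which is not virtually abelian (Theorem \ref{Thm:groups}). Both statements cover monotone functions of the distance which vary more slowly than any power. Finally we prove local existence on Riemannian manifolds, in every dimension and for every $H<1$ (Theorem \ref{Thm:local}). The local problem thus has an all-or-nothing answer.

The starting idea is Venet's \cite{Venet}. On the cylinder he stacks many copies of one signed configuration, so that the interaction of each copy with itself is outweighed by the interactions between distinct copies, which come from the singularity of the distance at the cut locus. We stack copies of a pair of points at distance $\eps$ along the centre of the group. A single pair contributes $\eps^{2H}$, which hides every first order effect, whereas the averaged stack contributes at most $o(\eps)$. Integration along a subspace plays a related role for norms in the work of Zastavnyi \cite{Zastavnyi}. Venet then computes with the explicit distance of the cylinder. No such formula is available here, and we do not use any smoothness of the distance or of the geodesics. We show instead that the interaction between two stacks would be additive to first order, and that cyclic permutations of one geodesic forbid this.

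\subparagraph{Outline of the article} Section \ref{sec:generalities} fixes the definitions and states the results we quote. Section \ref{sec:main} treats Carnot groups. Sub-Riemannian manifolds and groups of polynomial growth are the subject of Section \ref{sec:extension}, and Riemannian manifolds that of Section \ref{sec:local}.

\section{Generalities}\label{sec:generalities}

\paragraph{Negative definite kernels} A symmetric function $k:S\times S\to\R$ is \emph{negative definite} if
\begin{equation}\label{eq:nd}
\sum_{i,j=1}^m c_ic_j\,k(x_i,x_j)\le 0\qquad\text{whenever }x_1,\dots,x_m\in S\text{ and }\sum_{i=1}^m c_i=0.
\end{equation}
The points need not be distinct, and adding a constant to $k$ does not affect the property. If $f(d)$ is positive definite, that is a covariance, then $f(0)-f(d)$ is negative definite. By Schoenberg's theorem (see \cite{BCR}), a kernel $k$ vanishing on the diagonal is negative definite if and only if there is a map $\Phi$ from $S$ to a real Hilbert space with
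\begin{equation}\label{eq:Schoenberg}
k(x,y)=\|\Phi(x)-\Phi(y)\|^2.
\end{equation}

\paragraph{Fractional index} An \emph{$H$-fractional Brownian field} indexed by $(E,d)$ is a centred Gaussian field $(W_x)_{x\in E}$ with $\E(W_x-W_y)^2=d^{2H}(x,y)$. By \eqref{eq:Schoenberg} it exists if and only if $d^{2H}$ is negative definite. There is $\beta_E\in[0,+\infty]$ such that, for $H>0$, this holds if and only if $2H\le\beta_E$ \cite{Istas}. Subsets always carry the restricted distance.

\paragraph{Carnot groups} We refer to \cite{Primer} for this paragraph. A \emph{Carnot group of step $s$} is a connected, simply connected Lie group $G$ whose Lie algebra splits as
$$\mathfrak g=V_1\oplus\dots\oplus V_s,\qquad [V_1,V_j]=V_{j+1},\qquad V_s\ne\{0\},\quad V_{s+1}=\{0\}.$$
It is nonabelian if and only if $s\ge2$. Fix any norm $\|\cdot\|$ on $V_1$. An absolutely continuous curve $\gamma$ is \emph{horizontal} if its \emph{control} $X(t)=\gamma(t)^{-1}\gamma'(t)$ belongs to $V_1$ for almost every $t$, and its length is then $\int\|X(t)\|dt$. The \emph{Carnot--Carath\'eodory distance} $d_G$ between two points is the least length of a horizontal curve joining them. This minimum is attained, and $d_G$ is left-invariant and induces the topology of $G$. We write $|g|=d_G(e,g)$, so that
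$$|g^{-1}|=|g|,\qquad |gh|\le|g|+|h|,\qquad |\exp X|=\|X\|\quad(X\in V_1).$$
For $\lambda>0$ the \emph{dilation} $\delta_\lambda$ is the automorphism acting on $V_j$ by multiplication by $\lambda^j$. It satisfies $|\delta_\lambda g|=\lambda|g|$.

\paragraph{General assumptions on manifolds} Manifolds are $C^\infty$, connected and without boundary. A \emph{sub-Riemannian manifold} is a manifold $M$ with a smooth bracket generating subbundle $\mathcal D\subset TM$ and a smooth scalar product on $\mathcal D$. The distance is the infimum of the lengths of the curves tangent to $\mathcal D$, and nearby points are joined by minimal geodesics. The rank of $\mathcal D$ is constant, and $M$ is Riemannian when it equals $\dim M$.

\paragraph{Scaling limits} In Section \ref{sec:extension} we use two classical theorems. Convergence is in the pointed Gromov--Hausdorff sense.
\begin{itemize}
\item (Mitchell \cite{Mitchell}, Bella\"iche \cite{Bellaiche}.) For every $P$ in a dense open subset of a sub-Riemannian manifold, $(M,d/R,P)$ converges as $R\to0$ to a Carnot group with $\dim G=\dim M$ and $\dim V_1=\operatorname{rank}\mathcal D$.
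\item (Gromov \cite{Gromov}, Pansu \cite{Pansu83}; see also \cite{Breuillard}.) Let $E$ be an infinite finitely generated group of polynomial growth with a word distance, or a simply connected nilpotent Lie group with a left-invariant Riemannian distance. Then $(E,d/R,e)$ converges as $R\to\infty$ to a Carnot group, for some norm on $V_1$. The limit is abelian only if $E$ has an abelian subgroup of finite index.
\end{itemize}

\section{Main result}\label{sec:main}

In this section $G$ is a Carnot group of step $s\ge2$, with an arbitrary norm on $V_1$.

\begin{Thm}\label{Thm:Carnot}
Let $\psi:[0,\infty[\,\to\R$ be continuous with $\psi(0)=0$. If $\psi(d_G)$ is negative definite on $G$, then $\psi=0$. In particular
$$\beta_G=0,$$
and every continuous function $f$ such that $f(d_G)$ is positive definite is constant.
\end{Thm}

\subsection{Proof of the main result}

Choose $Z\in V_s$ with $|\exp Z|=1$, and put $z_\tau=\exp(\tau Z)$ for $\tau\in\R$. These elements are central, and
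\begin{equation}\label{eq:centre}
\delta_\lambda z_\tau=z_{\lambda^s\tau},\qquad d_G(gz_\tau,gz_{\tau'})=|\tau-\tau'|^{1/s}.
\end{equation}

In Section \ref{subsec:polygon} we find directions along which the distance to $z_1$ decreases at unit speed, and build a closed polygon from them. In Section \ref{subsec:stack} we average the kernel along the centre and follow the averaged kernel around this polygon. This part requires a smooth monotone function $\psi$, and Section \ref{subsec:final} reduces the theorem to that case.

\subsubsection{A closed polygon}\label{subsec:polygon}

We call $X\in V_1$ a \emph{shortening direction} if $\|X\|=1$ and
\begin{equation}\label{eq:shortening}
|\exp(-\eps X)\,z_1|=1-\eps+o(\eps)\qquad\text{as }\eps\to0^+.
\end{equation}

\begin{Lem}\label{Lem:polygon}
There are shortening directions $X_1,\dots,X_m$ and real numbers $t_1,\dots,t_m$ such that
$$\exp(t_1X_1)\cdots\exp(t_mX_m)=e\qquad\text{and}\qquad t_1+\dots+t_m=1.$$
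\end{Lem}

\begin{proof}
Let $\gamma:[0,1]\to G$ be a minimal geodesic from $e$ to $z_1$ with unit speed, and let $X(\cdot)$ be its control. Almost every $t\in\,]0,1[$ is a Lebesgue point of $X(\cdot)$ with $\|X(t)\|=1$. We claim that $X(t)$ is then a shortening direction.

For $0<\eps<1-t$ write $z_1=abc$ with
$$a=\gamma(t),\qquad b=\gamma(t)^{-1}\gamma(t+\eps),\qquad c=\gamma(t+\eps)^{-1}z_1.$$
Since $z_1$ is central, $z_1=a^{-1}z_1a=bca$. Hence
$$d_G(b,z_1)=|ca|\le|c|+|a|=1-\eps.$$
The point $\delta_{1/\eps}b$ is the endpoint of the horizontal curve issued from $e$ with control $u\mapsto X(t+\eps u)$, $u\in[0,1]$. These controls converge in $L^1$ to the constant $X(t)$. The endpoint depends continuously on the control in $L^1$, as its exponential coordinates are finite combinations of iterated integrals. Thus $\delta_{1/\eps}b\to\exp X(t)$, which means $d_G(\exp(\eps X(t)),b)=o(\eps)$. We get
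$$|\exp(-\eps X(t))z_1|=d_G(\exp(\eps X(t)),z_1)\le1-\eps+o(\eps).$$
The lower bound $1-\eps$ is the triangle inequality, and the claim follows.

The projection $G\to G/[G,G]\simeq V_1$ sends $z_1$ to $0$, because $s\ge2$. Therefore $\int_0^1X(t)dt=0$. In the Lie algebra $\mathfrak g\oplus\R$ of $G\times\R$, the vector
$$(0,1)=\int_0^1(X(t),1)\,dt$$
thus lies in the linear span of the vectors $(X,1)$ with $X$ shortening. Let $\mathfrak k$ be the Lie subalgebra generated by these vectors. They define a bracket generating family of left-invariant vector fields on the connected group $\exp\mathfrak k$. By the Chow--Rashevskii theorem every element of $\exp\mathfrak k$ is a finite product of elements $(\exp(tX),t)$, with $X$ shortening and $t\in\R$. We apply this to $(e,1)$.
\end{proof}

\subsubsection{Stacking along the centre}\label{subsec:stack}

In view of Section \ref{sec:extension} we allow $\psi$ to be unbounded near $0$. We assume
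\begin{equation}\tag{R}\label{R}
\psi\in C^1(]0,\infty[),\qquad \psi'\ge0,\qquad \psi'(r)=O(r^{-3/2})\ \text{ as }r\to0,
\end{equation}
so that $\psi(r)=O(r^{-1/2})$ near $0$. By \eqref{eq:centre}, for every $g\in G$ and $r>0$,
\begin{equation}\label{eq:diam}
\{\tau:\ |gz_\tau|\le r\}\text{ has diameter at most }(2r)^s.
\end{equation}
Hence $\tau\mapsto|gz_\tau|^{-1/2}$ is locally integrable, and we may define
\begin{equation}\label{eq:stack}
\overline\psi(g)=\int_0^1\!\!\int_0^1\psi(|gz_{\tau'-\tau}|)\,d\tau\,d\tau'=\int_{-1}^1(1-|\tau|)\,\psi(|gz_\tau|)\,d\tau.
\end{equation}
The number $\overline\psi(g^{-1}h)$ is the mean of $\psi(d_G)$ between the \emph{stacks} $\{gz_\tau\}_{0\le\tau\le1}$ and $\{hz_\tau\}_{0\le\tau\le1}$. It is symmetric in $(g,h)$, and we say that $\overline\psi$ is negative definite when this kernel is. Put
$$A(g)=\overline\psi(g)-\overline\psi(e),\qquad B(g)=A(gz_2)-A(z_2).$$
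The function $A$ compares a stack with a translate of itself, while $B$ measures the effect of this translation on a second stack placed further along the centre.

\begin{Lem}\label{Lem:AB}
Assume \eqref{R}. Let $X$ be a shortening direction and $g_\eps=\exp(-\eps X)$. Then
$$\limsup_{\eps\to0^+}\frac{A(g_\eps)}{\eps}\le0\qquad\text{and}\qquad\lim_{\eps\to0^+}\frac{B(g_\eps)}{\eps}=-\kappa,$$
where $\kappa=\int_1^3(1-|\tau-2|)\,\psi'(\tau^{1/s})\,d\tau$ does not depend on $X$.
\end{Lem}

\begin{proof}
For $\tau>0$ write $r=\tau^{1/s}$. Dilating \eqref{eq:shortening} gives, for fixed $\tau$,
\begin{equation}\label{eq:gain}
|g_\eps z_\tau|=r\,|g_{\eps/r}z_1|=r-\eps+o(\eps),
\end{equation}
while the triangle inequality gives
\begin{equation}\label{eq:loss}
r-\eps\le|g_\eps z_{\pm\tau}|\le r+\eps.
\end{equation}
We group $\tau$ with $-\tau$ in \eqref{eq:stack}. As $\psi$ is nondecreasing,
$$\frac{A(g_\eps)}{\eps}\le\int_0^1(1-\tau)\,\frac{\psi(|g_\eps z_\tau|)+\psi(r+\eps)-2\psi(r)}{\eps}\,d\tau.$$
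The integrand tends to $0$ pointwise by \eqref{eq:gain}. For $\eps\le1$, \eqref{eq:loss} and \eqref{R} bound it from above by
$$2\,\frac{\psi(r+\eps)-\psi(r)}{\eps}\le Cr^{-3/2}\le C\tau^{-3/4},$$
where we used $s\ge2$. This bound is integrable, so the reverse Fatou lemma gives the first assertion. For the second,
$$\frac{B(g_\eps)}{\eps}=\int_1^3(1-|\tau-2|)\,\frac{\psi(|g_\eps z_\tau|)-\psi(r)}{\eps}\,d\tau.$$
For $\eps\le1/2$ the quotient is bounded by \eqref{eq:loss}, and it tends to $-\psi'(r)$ by \eqref{eq:gain}.
\end{proof}

\begin{Lem}\label{Lem:key}
If $\psi$ satisfies \eqref{R} and $\overline\psi$ is negative definite, then $\psi'(1)=0$.
\end{Lem}

\begin{proof}
By \eqref{eq:Schoenberg} we have $A(g^{-1}h)=\|\Phi(g)-\Phi(h)\|^2$ for some map $\Phi$. In particular
\begin{equation}\label{eq:subadd}
A(g)=A(g^{-1})\ge0,\qquad \sqrt{A(gh)}\le\sqrt{A(g)}+\sqrt{A(h)}.
\end{equation}
Expanding the squares we also find
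\begin{align*}
B(gh)-B(g)-B(h)&=A(ghz_2)-A(gz_2)-A(hz_2)+A(z_2)\\
&=-2\,\big\langle\Phi(g^{-1})-\Phi(e),\,\Phi(hz_2)-\Phi(z_2)\big\rangle.
\end{align*}
The two vectors have squared norms $A(g)$ and $A(z_2^{-1}hz_2)=A(h)$. Therefore
\begin{equation}\label{eq:additive}
|B(gh)-B(g)-B(h)|\le2\sqrt{A(g)A(h)}.
\end{equation}

Let $X$ be a shortening direction and $t\in\R$. We claim that, as $\eps\to0^+$,
\begin{equation}\label{eq:oneparameter}
A(\exp(\eps tX))=o(\eps),\qquad B(\exp(\eps tX))=\kappa t\eps+o(\eps).
\end{equation}
For $t\le0$ this follows from Lemma \ref{Lem:AB} and $A\ge0$. For $t>0$ we use the symmetry of $A$, and \eqref{eq:additive} with $h=g^{-1}$ and $B(e)=0$.

Applying $\delta_\eps$ to the identity of Lemma \ref{Lem:polygon} gives $\exp(\eps t_1X_1)\cdots\exp(\eps t_mX_m)=e$. By \eqref{eq:subadd} and \eqref{eq:oneparameter}, $A$ is $o(\eps)$ on each partial product. Repeated use of \eqref{eq:additive} then yields
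$$0=B(e)=\sum_{i=1}^mB(\exp(\eps t_iX_i))+o(\eps)=\kappa\eps+o(\eps).$$
Hence $\kappa=0$. Being continuous and nonnegative, $\psi'$ vanishes on $[1,3^{1/s}]$.
\end{proof}

\begin{Rem}
In the three-dimensional Heisenberg group with the Euclidean norm on $V_1$, every unit vector is a shortening direction by rotation invariance. Then \eqref{eq:gain} also holds for $z_{-\tau}$, and for $\psi(r)=r^{2H}$ the proof of Lemma \ref{Lem:AB} gives the contradiction $A(g_\eps)<0$ directly. The second stack and the polygon make up for the absence of this symmetry in general.
\end{Rem}

\subsubsection{Final steps of the proof}\label{subsec:final}

\begin{proof}[Proof of Theorem \ref{Thm:Carnot}]
For a unit vector $X\in V_1$, the line $t\mapsto\exp(tX)$ is an isometric copy of $\R$. So $\psi(|t-t'|)$ is negative definite on $\R$, and the L\'evy--Khintchine formula gives
$$\psi(r)=ar^2+\int_{]0,\infty[}(1-\cos ur)\,\nu(du),$$
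with $a\ge0$ and a positive measure $\nu$ which integrates $\min(1,u^2)$. Let $Y$ be a standard normal variable, and set
$$\varphi(r)=\E\,\psi(|Y|r)=ar^2+\int_{]0,\infty[}\big(1-e^{-u^2r^2/2}\big)\,\nu(du).$$
Thanks to the dilations, $\psi(\lambda d_G)$ is negative definite for every $\lambda>0$, hence so is $\varphi(d_G)$. The function $\varphi$ is continuous on $[0,\infty[$ and $C^1$ on $]0,\infty[$. From $xe^{-x}\le1-e^{-x}$ we get $0\le r\varphi'(r)\le2\varphi(r)$, so $\varphi$ satisfies \eqref{R}.

Given $g_1,\dots,g_m\in G$ and coefficients $c_i$ with zero sum, apply \eqref{eq:nd} to the points $g_iz_{k/N}$, $1\le k\le N$, with coefficients $c_i/N$. Letting $N\to\infty$ shows that $\overline\varphi$ is negative definite. By Lemma \ref{Lem:key},
$$0=\varphi'(1)=2a+\int_{]0,\infty[}u^2e^{-u^2/2}\,\nu(du).$$
Thus $a=0$ and $\nu=0$, that is $\psi=0$. The last two assertions are the cases $\psi(r)=r^{2H}$ and $\psi=f(0)-f$.
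\end{proof}

\subsection{Self-similar index spaces}

\begin{Thm}\label{Thm:selfsimilar}
Let $(E,d)$ be a locally compact geodesic space with a transitive isometry group, which is isometric to $(E,\lambda d)$ for some $\lambda>1$. Let $0<H\le1$. Then $E$ indexes an $H$-fractional Brownian field if and only if it is isometric to a finite-dimensional normed space which embeds linearly and isometrically in $L^{2H}$.
\end{Thm}

\begin{proof}
By \cite{LeDonne} the spaces satisfying these assumptions are the Carnot groups of Section \ref{sec:generalities}. Theorem \ref{Thm:Carnot} excludes the nonabelian ones, and the others are normed spaces. On a normed space, for $0<p\le2$, the kernel $\|x-y\|^p$ is negative definite if and only if the space embeds linearly and isometrically in $L^p$ \cite{BDK,Koldobsky}.
\end{proof}

\section{Extension of the result through scaling limits}\label{sec:extension}

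We say that a metric space $(E,d)$ \emph{looks like $G$ at small scales} if for every finite set $S\subset G$, every $\eta>0$ and every sufficiently small $R>0$ there is a map $\iota:S\to E$ such that
\begin{itemize}
\item[(H1)] $|d(\iota x,\iota y)-R\,d_G(x,y)|\le\eta R$ for all $x,y\in S$;
\item[(H2)] each point $\iota x$ is the origin of an isometric copy of $[0,R]$ in $E$.
\end{itemize}
We say that $E$ \emph{looks like $G$ at large scales} if the same holds for every sufficiently large $R$, with $[0,R]\cap\mathbb Z$ instead of $[0,R]$ in (H2).

If $G$ is nonabelian, (H1) and Theorem \ref{Thm:Carnot} give $\beta_E=0$ at once, by passing to the limit in \eqref{eq:nd}. The next statement goes beyond powers of the distance.

\begin{Thm}\label{Thm:transfer}
Let $G$ be a nonabelian Carnot group. Let $\psi:[0,\infty[\,\to[0,\infty[$ be continuous and nondecreasing, with $\psi(0)=0$, and assume that $\psi(d)$ is negative definite on $(E,d)$.
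\begin{enumerate}
\item If $E$ looks like $G$ at small scales, then $\psi$ vanishes in a neighbourhood of $0$.
\item If $E$ looks like $G$ at large scales, then $\psi$ is bounded.
\end{enumerate}
\end{Thm}

We argue by contradiction, and assume that $\psi>0$ on $]0,\infty[$ in the first case and that $\psi$ is unbounded in the second. In the first case we shall apply \eqref{eq:nd} only to sets of diameter less than $1$, so we may replace $\psi$ by $\min(\psi,\psi(1))$. We begin by selecting good scales, in the manner of P\'olya peaks.

\begin{Lem}\label{Lem:scales}
There is a sequence of scales $R$, tending to $0$ in the first case and to $\infty$ in the second, along which $\psi(2R)>\psi(R)$ and the functions
$$\psi_R(r)=\frac{\psi(Rr)-\psi(R)}{\psi(2R)-\psi(R)}$$
satisfy, with an absolute constant $C$,
\begin{equation}\label{eq:peak}
|\psi_R(r)|\le C\max(r^{-1/2},r^3)\qquad(r>0).
\end{equation}
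In the second case we also have $|\psi_R(0)|=O(R^{1/2})$.
\end{Lem}

\begin{proof}
For $j\in\mathbb Z$ let $\Delta_j=\psi(2^{j+1})-\psi(2^j)$. By \eqref{eq:Schoenberg}, $\sqrt{\psi(d)}$ satisfies the triangle inequality. Together with (H2) this gives $\psi(2r)\le4\psi(r)$, for small $r$ in the first case and for integer $r$ in the second. In both cases $\Delta_j=O(\max(1,4^j))$.

In the first case $\sum_{j<J}\Delta_j=\psi(2^J)\ge c\,4^J$ for $J\le0$ and some $c>0$, so $\Delta_J\ge5^J$ along a sequence $J\to-\infty$. In the second case $\sum_{j\ge0}\Delta_j=\infty$, so $\Delta_J\ge J^{-2}$ along a sequence $J\to+\infty$.

Let $w(i)=\min(2^{i/2},8^{-i})$, and note that $w(i+i')\ge w(i)w(i')$. For each $J$ in our sequence, $\Delta_jw(j-J)$ tends to $0$ as $|j|\to\infty$. Choose $j=j(J)$ where it is maximal. The maximum is at least $\Delta_J>0$. Now fix $j_0\in\mathbb Z$. In the first case the values at indices $j\ge j_0$ are uniformly $O(8^J)=o(5^J)$. In the second case the values at indices $j\le j_0$ are uniformly $O(2^{-J/2})=o(J^{-2})$. Hence $j(J)$ tends to $-\infty$, respectively $+\infty$. We take $R=2^j$ with $j=j(J)$.

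By maximality, for every $i\in\mathbb Z$,
$$\Delta_{j+i}\,w(i)\,w(j-J)\le\Delta_{j+i}\,w(j+i-J)\le\Delta_j\,w(j-J),$$
so that $\Delta_{j+i}\le\Delta_j/w(i)$. Summing over $i$ gives \eqref{eq:peak}. In the second case, the same inequality with $j+i$ equal to a fixed index where $\Delta$ is positive gives $1/\Delta_j=O(R^{1/2})$. Thus $|\psi_R(0)|=|\psi_R(1/R)|+\psi(1)/\Delta_j=O(R^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:transfer}]
All limits in $R$ are taken along the sequence of Lemma \ref{Lem:scales}.

\emph{A limit function.} Let $\rho$ be a $C^\infty$ probability density supported in $[1/2,4]$ and positive on $[1,2]$. Put $\varphi_R(r)=\int\psi_R(ur)\rho(u)\,du$. This function is smooth on $]0,\infty[$, and
$$\varphi_R'(r)=\frac1r\int\frac vr\,\rho\Big(\frac vr\Big)\,d\psi_R(v).$$
By \eqref{eq:peak} we have $0\le\varphi_R'(r)\le Cr^{-3/2}$ for $r\le1$, and $\varphi_R$ and its derivatives are locally bounded uniformly in $R$. Since $\psi_R(2)-\psi_R(1)=1$, we have $\varphi_R'(1)\ge\min_{[1,2]}\rho$. Along a subsequence, $\varphi_R$ therefore converges in $C^1_{\mathrm{loc}}(]0,\infty[)$ to a function $\varphi$ which satisfies \eqref{R} and $\varphi'(1)>0$. We shall prove that $\overline\varphi$ is negative definite, in contradiction with Lemma \ref{Lem:key}.

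\emph{A configuration in $E$.} Fix $g_1,\dots,g_m\in G$ and $c_1,\dots,c_m$ with zero sum. Fix also $\eta\in\,]0,1/28[$ and an integer $N\ge1$. Consider the family of points $x=g_iz_{k/N}$, $1\le k\le N$, with coefficients $c_x=c_i/N$. From now on the constants $C$ do not depend on $\eta$, $N$, $R$ or $u$.

The diagonal value $\psi_R(0)$ may tend to $-\infty$, so we spread each point along a geodesic. In the first case choose $h=h(R)>0$ so small that $h(1+|\psi_R(0)|)/R\to0$. In the second case take $h=1$, and the same holds by Lemma \ref{Lem:scales}. With $K=\lfloor\eta R/(2h)\rfloor$ we get
\begin{equation}\label{eq:K}
K\to\infty,\qquad |\psi_R(0)|/K\to0.
\end{equation}
For $u\in[1/2,4]$ let $\iota$ be given by (H1) and (H2) at the scale $uR$. Let $\Gamma_x$ consist of the points at times $h,2h,\dots,Kh$ on the geodesic issued from $\iota x$. Since $Kh\le\eta uR$,
\begin{equation}\label{eq:close}
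\Big|\frac{d(p,q)}{uR}-d_G(x,y)\Big|\le3\eta\qquad(p\in\Gamma_x,\ q\in\Gamma_y).
\end{equation}
Let $M_{xy}$ be the mean of $\psi_R(d(p,q)/R)$ over $\Gamma_x\times\Gamma_y$. As $\psi(d)$ is negative definite,
\begin{equation}\label{eq:M}
\sum_{x,y}c_xc_yM_{xy}\le0.
\end{equation}

\emph{Close pairs.} Suppose that $d_G(x,y)\le4\eta$. Then $d(p,q)\le28\eta R\le R$ on $\Gamma_x\times\Gamma_y$. Fix $p\in\Gamma_x$, let $q_1,\dots,q_K$ be the points of $\Gamma_y$ in order, and let $q_{l_0}$ be one nearest to $p$. The triangle inequality gives $d(p,q_l)\ge|l-l_0|h/2$. We bound the term $l=l_0$ by $|\psi_R(0)|$ and the others by \eqref{eq:peak}. With \eqref{eq:K} this gives
$$|M_{xy}|\le\frac{|\psi_R(0)|}{K}+\frac CK\sum_{l=1}^K\Big(\frac{lh}{R}\Big)^{-1/2}\le C\eta^{-1/2}+o(1),$$
uniformly in $u$. By \eqref{eq:diam} and $s\ge2$, the sum of $|c_xc_y|$ over these pairs is at most $C(\eta^2+1/N)$.

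\emph{Passing to the limit.} For the other pairs let $\sigma_{xy}$ be the sign of $c_xc_y$. By \eqref{eq:close} and monotonicity,
$$c_xc_yM_{xy}\ge c_xc_y\,\psi_R\big(u\,(d_G(x,y)-3\eta\sigma_{xy})\big).$$
We insert both estimates in \eqref{eq:M}. The resulting inequality no longer involves $\iota$. We integrate it against $\rho(u)du$ and pass to the limit in $R$, to obtain
$$\sum_{d_G(x,y)>4\eta}c_xc_y\,\varphi\big(d_G(x,y)-3\eta\sigma_{xy}\big)\le C\eta^{-1/2}\Big(\eta^2+\frac1N\Big).$$
Write $D_{ij}(\tau,\tau')=|g_i^{-1}g_jz_{\tau'-\tau}|$ and let $\sigma_{ij}$ be the sign of $c_ic_j$. For all but countably many $\eta$ the level sets $\{D_{ij}=4\eta\}$ are negligible in $[0,1]^2$. For those $\eta$ the Riemann sums converge as $N\to\infty$, and
$$\sum_{i,j}c_ic_j\int_0^1\!\!\int_0^1\mathbf 1_{\{D_{ij}>4\eta\}}\,\varphi(D_{ij}-3\eta\sigma_{ij})\,d\tau\,d\tau'\le C\eta^{3/2}.$$
Here the argument of $\varphi$ lies between $D_{ij}/4$ and $2D_{ij}$. The integrands are thus dominated by $C(1+D_{ij}^{-1/2})$, which is integrable by \eqref{eq:diam}. Letting $\eta\to0$ gives $\sum_{i,j}c_ic_j\overline\varphi(g_i^{-1}g_j)\le0$, as required.
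\end{proof}

\subsection{Sub-Riemannian manifolds}

\begin{Thm}\label{Thm:subRiemannian}
Let $M$ be a sub-Riemannian manifold with $\operatorname{rank}\mathcal D<\dim M$, and let $U\subset M$ be open and nonempty. Let $\psi$ be continuous and nondecreasing on $[0,\infty[$, with $\psi(r)>\psi(0)=0$ for $r>0$. Then $\psi(d)$ is not negative definite on $U$. In particular
$$\beta_U=0.$$
\end{Thm}

\begin{proof}
Choose $P\in U$ to which the theorem of Mitchell and Bella\"iche applies. The limit $G$ satisfies $\dim V_1<\dim G$, so it is nonabelian. The convergence provides maps $\iota$ satisfying (H1), with values at distance $O(R)$ from $P$. For small $R$ these points belong to $U$, and each of them is the origin of a minimal geodesic of length $R$ which stays in $U$. Hence $U$ looks like $G$ at small scales, and Theorem \ref{Thm:transfer} applies.
\end{proof}

\begin{Exe}
The theorem covers all contact sub-Riemannian manifolds of dimension at least $3$, such as the sphere $\mathbb S^3$ with its standard contact structure and the group of rigid motions of the plane. Taking $\psi=f(0)-f$, we see that the powered exponential kernels $e^{-\lambda d^\alpha}$ and the Mat\'ern kernels are not covariances on any nonempty open subset of these spaces, for any value of their parameters.
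\end{Exe}

\subsection{Groups of polynomial growth}

\begin{Thm}\label{Thm:groups}
Let $(E,d)$ be one of the following spaces:
\begin{itemize}
\item a finitely generated group of polynomial growth which is not virtually abelian, with the word distance of any finite symmetric generating set;
\item a nonabelian simply connected nilpotent Lie group, with any left-invariant Riemannian distance.
\end{itemize}
If $\psi$ is continuous and nondecreasing on $[0,\infty[$ and $\psi(d)$ is negative definite on $E$, then $\psi$ is bounded. In particular
$$\beta_E=0.$$
\end{Thm}

\begin{proof}
The theorem of Gromov and Pansu gives (H1) at large scales, for a nonabelian Carnot group. Condition (H2) holds because $E$ is unbounded and its points are joined by minimal paths. We apply Theorem \ref{Thm:transfer} to $\psi-\psi(0)$.
\end{proof}

\begin{Rem}
For a word distance, continuity is no restriction, since we may interpolate $\psi$ linearly between the integers. Bounded examples do exist, as $\min(d,1)$ is negative definite. Abelian groups have to be excluded, as the usual word distance on $\mathbb Z^n$ is negative definite.
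\end{Rem}

\begin{Rem}
All Cayley graphs of an infinite Kazhdan group have index $0$, because such a group has no unbounded negative definite function at all (see Lafont and Prassidis \cite{LP}). The groups of Theorem \ref{Thm:groups} are amenable, so they do have proper negative definite functions \cite{BCV}. The theorem says that none of these is a nondecreasing function of a word length.
\end{Rem}

\section{Local existence on Riemannian manifolds}\label{sec:local}

It remains to treat the case $\mathcal D=TM$. We regard $d^{2H}$ as a small pseudodifferential perturbation of the Euclidean kernel. Gimperlein, Goffeng and Louca \cite{GGL} study the kernel $e^{-\lambda d}$ for large $\lambda$ from a similar point of view.

\begin{Thm}\label{Thm:local}
Let $M$ be a sub-Riemannian manifold, $P\in M$ and $0<H<1$. Some neighbourhood of $P$ indexes an $H$-fractional Brownian field if and only if $M$ is Riemannian.
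\end{Thm}

\begin{proof}
The condition is necessary by Theorem \ref{Thm:subRiemannian}. Assume that $M$ is Riemannian of dimension $n$, and put $\alpha=2H$. We use normal coordinates at $P$. In this proof $|\cdot|$ is the Euclidean norm and $\langle\xi\rangle=1+|\xi|$.

The function $d^2$ is smooth near $(0,0)$, vanishes to second order on the diagonal, and satisfies $d^2(x,0)=|x|^2$. Taylor's formula gives
$$d^2(x,y)=(x-y)\cdot S(x,y)(x-y),$$
where $S$ is a smooth symmetric matrix with $S(0,0)=I$. Let $\chi\in C_c^\infty(\R^n)$ be equal to $1$ on the ball of radius $2$. For small $r>0$ define
$$a_r(x,y,v)=\chi(x)\chi(y)\chi(v)\Big[\big(v\cdot S(rx,ry)v\big)^{\alpha/2}-|v|^\alpha\Big].$$
Then
\begin{equation}\label{eq:split}
r^{-\alpha}d^\alpha(rx,ry)=|x-y|^\alpha+a_r(x,y,x-y)\qquad(|x|,|y|\le1).
\end{equation}

The bracket is homogeneous of degree $\alpha$ in $v$, smooth in $(r,x,y,v)$ for $v\ne0$, and zero for $r=0$. So every derivative of $a_r$ which is of order $q$ in $v$ is $O(r|v|^{\alpha-q})$. Decompose $a_r$ with a dyadic partition of unity in $v$. For any integer $L$, integration by parts bounds the Fourier transform of the piece where $|v|\approx2^{-j}$, at the point $(k,l,\xi)\in\R^{3n}$, by
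$$C_L\,r\,\langle k\rangle^{-L}\langle l\rangle^{-L}\,2^{-j(n+\alpha)}\langle2^{-j}\xi\rangle^{-L}.$$
We take $L=2n+2$ and sum over $j$, which is bounded below. This gives
\begin{equation}\label{eq:Fourier}
|\widehat{a_r}(k,l,\xi)|\le Cr\,\langle k\rangle^{-L}\langle l\rangle^{-L}\langle\xi\rangle^{-n-\alpha}.
\end{equation}

Let $x_1,\dots,x_m$ belong to the unit ball, let $\sum_jc_j=0$, and put $F(\xi)=\sum_jc_je^{\mathrm i\xi\cdot x_j}$. By Fourier inversion,
$$\sum_{i,j}c_ic_j\,a_r(x_i,x_j,x_i-x_j)=(2\pi)^{-3n}\iiint\widehat{a_r}(k,l,\xi)\,F(\xi+k)\,F(l-\xi)\,dk\,dl\,d\xi.$$
We have $\langle\xi\rangle^{-2}\le\langle k\rangle\langle l\rangle\langle\xi+k\rangle^{-1}\langle l-\xi\rangle^{-1}$. Using this, \eqref{eq:Fourier} and the Cauchy--Schwarz inequality in $\xi$, and then integrating in $k$ and $l$, we obtain
$$\Big|\sum_{i,j}c_ic_j\,a_r(x_i,x_j,x_i-x_j)\Big|\le C'r\int\frac{|F(\xi)|^2}{\langle\xi\rangle^{n+\alpha}}\,d\xi,$$
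where $C'$ does not depend on $r$, on the points or on the coefficients.

Since $0<\alpha<2$, there is $b>0$ such that $|v|^\alpha=b\int(1-\cos\xi\cdot v)\,|\xi|^{-n-\alpha}d\xi$ for all $v$. Hence, by \eqref{eq:split},
$$r^{-\alpha}\sum_{i,j}c_ic_j\,d^\alpha(rx_i,rx_j)\le(C'r-b)\int\frac{|F(\xi)|^2}{|\xi|^{n+\alpha}}\,d\xi.$$
The right side is nonpositive as soon as $r\le b/C'$. Thus $d^{2H}$ is negative definite on every sufficiently small ball centred at $P$.
\end{proof}

\begin{Exe}
Endow the Heisenberg group with a left-invariant Riemannian metric. By Theorem \ref{Thm:local} the index of the ball of radius $R$ tends to $2$ as $R\to0$, and by Theorem \ref{Thm:groups} it tends to $0$ as $R\to\infty$. For the Carnot--Carath\'eodory distance it equals $0$ for every $R$.
\end{Exe}

\end{document}
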